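\documentclass[11pt,reqno]{amsart}

\usepackage[centering,a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Occ}{Occ}

\title[Uniform factor-balancedness and complexity]{Uniform factor-balancedness, return words, and nearly exponential factor complexity}
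\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite word is uniformly factor-balanced if one constant bounds the difference between the numbers of occurrences of any word in any two factors of equal length. We answer two questions of Espinoza, Popoli, and Stipulanti on this property.
First, we replace their sufficient condition for linearly recurrent words by a characterization. Such a word is uniformly factor-balanced if and only if its derived words are letter-balanced with a common constant, and if and only if the discrepancies of its return words decay according to a uniform power law.
Second, we show that uniform factor-balancedness is compatible with superlinear, and even nearly exponential, factor complexity. We construct a binary uniformly factor-balanced word with at least $2^{\sqrt n/\log n}$ factors of length $n$ for all large $n$, and at least $2^{n/(\log n)^{1+\varepsilon}}$ for infinitely many $n$. Exponential growth is impossible: we prove an explicit subexponential bound that holds for every uniformly factor-balanced word.
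\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Combinatorics on words, uniform factor-balancedness, discrepancy, linearly recurrent words, return words, factor complexity, Toeplitz words, Pascal matrix, entropy.

\medskip

\noindent\textbf{2020 Mathematics Subject Classification}: 68R15, 37B10.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Morse and Hedlund~\cite{MH40} showed that Sturmian words spread their letters as evenly as an aperiodic word can: in two factors of the same length, the numbers of occurrences of a letter differ by at most $1$. Allowing a larger constant gives the notion of \emph{letter-balancedness}. It amounts to bounded discrepancy~\cite{Ada03}, and it ties combinatorics on words to bounded remainder sets, coboundaries, and continuous eigenvalues; see~\cite{BCB19}.

The same counting can be done for longer words. Let $|u|_w$ be the number of occurrences of $w$ in $u$. A word $w$ is \emph{$C$-balanced} in an infinite word $\bx$ if $\bigl||u|_w-|v|_w\bigr|\le C$ whenever $u$ and $v$ are factors of $\bx$ with $|u|=|v|$. We call $\bx$ \emph{factor-balanced} if each $w$ is $C_w$-balanced for some $C_w$, and \emph{uniformly factor-balanced} if a single constant serves for all $w$.

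Fagnot and Vuillon~\cite{FV02} studied both properties for Sturmian words. For fixed points of primitive substitutions, it follows from the work of Adamczewski~\cite{Ada03} that the two properties coincide and are decided by the factors of length $2$. Berth\'e and Cecchi Bernales~\cite{BCB19} passed from letters to factors in dendric words, and Poirier and Steiner~\cite{PS24} did so for proper $\cS$-adic expansions. A systematic study of the uniform property was undertaken by Espinoza, Popoli, and Stipulanti~\cite{EPS26}. Their main criterion is the following; the terminology is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.2]{EPS26}}]\label{thm:EPS}
Let $\bx$ be a linearly recurrent word generated by a congenial sequence with Properties $(\mathbf P)$, $(\mathbf F)$, and $(\mathbf D)$, and let $\bx^{(n)}$, $n\ge0$, be its levels. If every $\bx^{(n)}$ is letter-balanced, then $\bx$ is factor-balanced. If they are letter-balanced with a common constant, then $\bx$ is uniformly factor-balanced.
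\end{theorem}

With a variant of this criterion and a result of~\cite{BCS13}, they showed that an Arnoux--Rauzy word on at most three letters is uniformly factor-balanced exactly when its weak partial quotients are bounded. Bowley~\cite{Bow26} has since extended this to every alphabet. Espinoza, Popoli, and Stipulanti also built a factor-balanced word of exponential factor complexity~\cite[Theorem 1.5]{EPS26}, with balance constants that depend on the factor.

Two of their questions are, to our knowledge, still open. One asks for necessary conditions in the linearly recurrent case~\cite[Question 2.1]{EPS26}. The other asks whether a uniformly factor-balanced word can have superlinear factor complexity~\cite[Question 2.4]{EPS26}. The examples provided by all the results above, Arnoux--Rauzy words included, have linear complexity.

\subsection{Our contributions}
We answer both questions.

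\textbf{First}, in Section~\ref{sec:LR}, we characterize the linearly recurrent words that are factor-balanced, and those that are uniformly so. The conditions involve only the word itself, and no choice of an $\cS$-adic expansion. Let $u$ be a nonempty prefix of $\bx$. The \emph{derived word} of $\bx$ on $u$ records the successive return words to $u$. For a nonempty factor $w$ of frequency $\mu(w)$ with $|w|\le|u|$, the \emph{return discrepancy} is
\[
\rho(w,u)=\max_{r}\,\bigl|\,|ru|_w-|u|_w-\mu(w)|r|\,\bigr|,
\]
where $r$ runs over the return words to $u$.

\begin{theorem}\label{thm:LR}
Let $\bx$ be an aperiodic linearly recurrent word.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bx$ is factor-balanced;
\item every derived word of $\bx$ is letter-balanced;
\item $\sum_{n\ge0}\rho\bigl(w,\bx_{[0,2^n|w|)}\bigr)<\infty$ for every nonempty factor $w$.
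\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bx$ is uniformly factor-balanced;
\item the derived words of $\bx$ are letter-balanced with a common constant;
\item $\rho(w,u)\to0$ as $|u|/|w|\to\infty$, uniformly in $w$;
\item there are $K,\theta>0$ such that $\rho(w,u)\le K(|w|/|u|)^\theta$ for all $w$ and $u$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The implications (b)$\Rightarrow$(a) are Theorem~\ref{thm:EPS} for expansions by return words, and we give a short direct proof of them. The converses show that, for these expansions, the hypotheses of Theorem~\ref{thm:EPS} are also necessary (Corollary~\ref{cor:converse}). Unlike for primitive substitutions, the properties in Items~(1) and~(2) are different (Example~\ref{ex:notuniform}).

Item (1) has close relatives. Its series is a real-valued analogue of the eigenvalue criterion of Bressaud, Durand, and Maass~\cite{BDM05}. Moreover, Berth\'e, Cecchi Bernales, and Espinoza~\cite{BCE26} characterize the bounded discrepancy of a given function through coboundaries along an $\cS$-adic expansion. The main point of Theorem~\ref{thm:LR} is Item (2), where uniform decay at any rate improves itself to a power law, in the spirit of Datko's stability theorem~\cite{Dat72}.

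\textbf{Second}, in Section~\ref{sec:complexity}, we show that the factor complexity $p_\bx$ of a uniformly factor-balanced word can be far larger than linear. All logarithms are in base $2$.

\begin{theorem}\label{thm:lower}
There is a binary Toeplitz word $\bx$ in which every finite word is $60$-balanced, and such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $p_\bx(n)\ge 2^{\sqrt n/\log n}$ for all sufficiently large $n$;
\item for every $\varepsilon>0$, we have $p_\bx(n)\ge 2^{n/(\log n)^{1+\varepsilon}}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The construction uses the Pascal matrix modulo $2$. This device goes back to the low-discrepancy sequences of Sobol' and Faure (see~\cite{Fau82}). It underlies Levin's normal number~\cite{Lev99} and the nested perfect necklaces of Becher and Carton~\cite{BeC19}. There, a word occurs regularly within each residue class of positions, but the number of classes grows, so no uniform bound results. We arrange the Pascal rows in pairs of palindromes. This lets each level tell the next one which residue class it is in, while the next level stays invisible to short factors.

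The exponent in Item (2) cannot be made linear in $n$. Let $\log^*n$ be the number of times $\log$ must be applied to $n$ to reach a value at most $1$.

\begin{theorem}\label{thm:upper}
Let $\bx$ be an infinite word over $d$ letters in which every finite word is $C$-balanced. There is a constant $K$, depending only on $C$ and $d$, such that
\[
p_\bx(n)\le 2^{Kn/\sqrt{\log^*n}}\qquad\text{for all }n\ge2.
\]
In particular, every uniformly factor-balanced word has zero topological entropy.
\end{theorem}

Hence the exponential example of~\cite{EPS26} has no uniform counterpart, and not even every subexponential growth rate can be reached. The vanishing of the entropy, without a rate, can also be deduced from the law of series of Downarowicz and Lacroix~\cite{DL11}. That result shows that, in positive entropy, typical long words cannot occur with gaps bounded by a constant times their mean gap. Our proof is independent of it and uses a second-moment argument.

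We state some remaining questions in Section~\ref{sec:open} and fix notation in Section~\ref{sec:prelim}. Sections~\ref{sec:LR} and~\ref{sec:complexity} can be read independently.

\section{Open problems}\label{sec:open}

Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the largest possible value of $\limsup_n \log\log p_\bx(n)/\log n$ is $1$ and that the entropy is always $0$. They leave a gap in the finer order of growth.

\begin{question}
Does every uniformly factor-balanced word satisfy $\log p_\bx(n)=O(n/\log n)$?
\end{question}

We prove the nearly exponential lower bound only along a sparse sequence of lengths.

\begin{question}
Is there a uniformly factor-balanced word with $\log p_\bx(n)= n^{1-o(1)}$ along all $n$?
\end{question}

The word of Theorem~\ref{thm:lower} is a coding of a word on $20$ letters with balance constant $6$. We have not optimized these numbers.

\begin{question}
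What is the least uniform balance constant compatible with superlinear factor complexity?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Words}
Alphabets are finite, and infinite words are indexed by $\NN=\{0,1,2,\dots\}$. We write $\bx_{[i,j)}=x_i\cdots x_{j-1}$, and we let $\Occ_\bx(w)$ be the set of positions at which $w$ starts in $\bx$. The number of factors of length $n$ is $p_\bx(n)$; it is nondecreasing in $n$. The word $\bx$ is \emph{$C$-letter-balanced} if each letter is $C$-balanced in it. It is \emph{Toeplitz} if for each $t$ there is $q\ge1$ with $x_{t+jq}=x_t$ for all $j\in\NN$.

\subsection{Discrepancy and balancedness}
A nonempty word $w$ is $C$-balanced in $\bx$ if and only if, in any two intervals of $\NN$ of equal length, the numbers of elements of $\Occ_\bx(w)$ differ by at most $C$. When $\Occ_\bx(w)$ has a density $\mu(w)$, called the \emph{frequency} of $w$, we put
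\[
\Delta_w(i)=\#\bigl(\Occ_\bx(w)\cap[0,i)\bigr)-\mu(w)\,i,
\qquad
D(w)=\sup_{i,j}|\Delta_w(j)-\Delta_w(i)|.
\]
The next lemma is standard; compare~\cite[Proposition 7]{Ada03}.

\begin{lemma}\label{lem:disc}
If $w$ is $C$-balanced, then $\mu(w)$ exists and $D(w)\le C$. If $\mu(w)$ exists and $D(w)\le C$, then $w$ is $2C$-balanced.
\end{lemma}

\begin{proof}
Let $m_\ell$ and $M_\ell$ be the least and greatest numbers of occurrences of $w$ starting in an interval of length $\ell$. Cutting $[0,N)$ into such intervals shows that all limit points of $\#(\Occ_\bx(w)\cap[0,N))/N$ lie in $[m_\ell/\ell,M_\ell/\ell]$. If $M_\ell-m_\ell\le C$ for all $\ell$, then $\mu(w)$ exists and $m_\ell\le\mu(w)\ell\le M_\ell$, so $D(w)\le C$. The second claim is the triangle inequality.
\end{proof}

\subsection{$\cS$-adic representations}
Consider substitutions $\tau_n\colon\cA_{n+1}^*\to\cA_n^*$ and letters $a_n\in\cA_n$. The sequence $(\tau_n,a_n)_{n\ge0}$ is \emph{congenial} if $\tau_n(a_{n+1})$ starts with $a_n$ for all $n$. Write $\tau_{n,m}=\tau_n\circ\dots\circ\tau_{m-1}$, with $\tau_{n,n}$ the identity. The \emph{levels} are the words $\bx^{(n)}=\lim_m\tau_{n,m}(a_m)$, which are infinite in all our applications. They satisfy $\bx^{(n)}=\tau_n(\bx^{(n+1)})$, and the sequence \emph{generates} $\bx^{(0)}$. The properties in Theorem~\ref{thm:EPS} are the following.
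\begin{itemize}
\item[$(\mathbf P)$] For some $k$, each $\tau_{n,n+k}$ is \emph{positive}: every letter occurs in the image of every letter.
\item[$(\mathbf F)$] There are only finitely many distinct $\tau_n$.
\item[$(\mathbf D)$] If $ab$ is a factor of $\bx^{(n+1)}$, then the letter $a$ determines the first letter of $\tau_n(b)$.
\end{itemize}
Property $(\mathbf D)$ holds when each $\tau_n$ is \emph{left-proper}, that is, when all its images start with the same letter. If they also end with the same letter, $\tau_n$ is \emph{proper}.

\subsection{Return words and linear recurrence}
Let $\bx$ be recurrent and let $u$ be a nonempty factor. The \emph{return words} to $u$ are the words $\bx_{[i,j)}$, where $i<j$ are consecutive occurrences of $u$. They form a set $\cR(u)$. If $u$ is a prefix, cutting $\bx$ at the occurrences of $u$ gives an infinite word over $\cR(u)$, the \emph{derived word} on $u$~\cite{Dur98}. The letter $r$ is read exactly at the occurrences of $ru$ in $\bx$.

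The word $\bx$ is \emph{linearly recurrent} if $|r|/|u|$ is bounded over all nonempty factors $u$ and all $r\in\cR(u)$. We use the following known facts, with their constants merged into one.

\begin{proposition}[{\cite[Theorem 24]{DHS99}, \cite{Dur00}}]\label{prop:LRfacts}
Let $\bx$ be aperiodic and linearly recurrent. Every factor has a positive frequency, and there is an integer $L\ge2$ such that, for every nonempty factor $u$:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item every factor of length $L|u|$ contains $u$, so $|r|\le L|u|$ for $r\in\cR(u)$;
\item distinct occurrences of $u$ are at least $|u|/L$ apart;
\item $\#\cR(u)\le L$.
\end{enumerate}
\end{proposition}

\section{Factor-balancedness in linearly recurrent words}\label{sec:LR}

In this section we prove Theorem~\ref{thm:LR}. We fix an aperiodic linearly recurrent word $\bx$ and the constant $L$ of Proposition~\ref{prop:LRfacts}. The symbol $w$ denotes a nonempty factor, while $u$ and $v$ denote prefixes of length at least $|w|$.

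\subsection{Return discrepancies}
For $r\in\cR(u)$, put $\delta_{w,u}(r)=|ru|_w-|u|_w-\mu(w)|r|$, so that $\rho(w,u)=\max_r|\delta_{w,u}(r)|$. If $ru$ occurs at $i$, every occurrence of $w$ starting in $[i,i+|r|)$ lies inside this copy of $ru$. Therefore
\begin{equation}\label{eq:step}
\Delta_w(i+|r|)-\Delta_w(i)=\delta_{w,u}(r).
\end{equation}
We also consider the oscillation of $\Delta_w$ along the occurrences of $u$,
\[
\Omega(w,u)=\sup\bigl\{|\Delta_w(j)-\Delta_w(i)| : i,j\in\Occ_\bx(u)\bigr\}\in[0,\infty].
\]
It is nonincreasing in $|u|$, and $\rho(w,u)\le\Omega(w,u)\le D(w)$.

\begin{lemma}\label{lem:crude}
We have $\rho(w,u)\le L^2|u|/|w|+1$ and $D(w)\le\Omega(w,u)+2\bigl(L^2|u|/|w|+1\bigr)$.
\end{lemma}

\begin{proof}
By (R2), an interval of length $\ell$ contains at most $L\ell/|w|+1$ occurrences of $w$, and $\mu(w)\le L/|w|$. So $|\Delta_w(j)-\Delta_w(i)|\le L|j-i|/|w|+1$. Both claims follow, because $0\in\Occ_\bx(u)$ and consecutive occurrences of $u$ are at most $L|u|$ apart.
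\end{proof}

The next identities express the discrepancy of $w$ through that of longer words, or through that of letters in a derived word. Note that $\nu_r=\mu(ru)/\mu(u)$ is the frequency of the letter $r$ in the derived word on $u$.

\begin{lemma}\label{lem:identity}
Let $i\le j$ be occurrences of $u$. Let $N_r=\#(\Occ_\bx(ru)\cap[i,j))$ and $N=\sum_rN_r$. Then
\begin{align}
\Delta_w(j)-\Delta_w(i)&=\sum_{r\in\cR(u)}\delta_{w,u}(r)\bigl(\Delta_{ru}(j)-\Delta_{ru}(i)\bigr)\label{eq:id1}\\
&=\sum_{r\in\cR(u)}\delta_{w,u}(r)\,(N_r-\nu_rN).\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:step}, the left-hand side equals $\sum_r\delta_{w,u}(r)N_r$. Dividing by $j$ and letting $j\to\infty$ gives $\sum_r\delta_{w,u}(r)\mu(ru)=0$. We may thus replace $N_r$ by $N_r-\lambda\mu(ru)$ for any real $\lambda$. Take $\lambda=j-i$ for~\eqref{eq:id1} and $\lambda=N/\mu(u)$ for~\eqref{eq:id2}.
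\end{proof}

Our necessary conditions rest on the fact that contributions from different scales can be given the same sign.

\begin{lemma}\label{lem:gain}
If $|v|\ge2L^2|u|$, then $\Omega(w,v)+\rho(w,u)\le\Omega(w,u)$.
\end{lemma}

\begin{proof}
Choose $r\in\cR(u)$ with $|\delta_{w,u}(r)|=\rho(w,u)$. Since $|ru|\le2L|u|$, Property (R1) shows that $ru$ occurs in $v$, say at position $t$. For each $i\in\Occ_\bx(v)$, both $i+t$ and $i+t+|r|$ are occurrences of $u$. Moreover, $\Delta_w(i+t)-\Delta_w(i)$ does not depend on $i$, because $t+|w|\le|v|$. Hence, for $i,j\in\Occ_\bx(v)$,
\[
\Delta_w(j+t+|r|)-\Delta_w(i+t)=\bigl(\Delta_w(j)-\Delta_w(i)\bigr)+\delta_{w,u}(r).
\]
After exchanging $i$ and $j$ if necessary, the two terms on the right have the same sign. Thus $|\Delta_w(j)-\Delta_w(i)|+\rho(w,u)\le\Omega(w,u)$, and we take the supremum.
\end{proof}

\begin{proposition}\label{prop:twosided}
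Let $u_n=\bx_{[0,2^n|w|)}$ and $m=\lceil\log(2L^2)\rceil$. Then
\[
\frac1m\sum_{n\ge0}\rho(w,u_n)\le D(w)\le4L^2\sum_{n\ge0}\rho(w,u_n)+2L^2+2.
\]
\end{proposition}

\begin{proof}
For the first inequality we may assume $D(w)<\infty$. Lemma~\ref{lem:gain} gives $\rho(w,u_n)\le\Omega(w,u_n)-\Omega(w,u_{n+m})$, and the sum of these differences is at most $mD(w)$.

For the second, fix $i\in\Occ_\bx(u_0)$ and let $i_n$ be the last occurrence of $u_n$ in $[0,i]$. Then $i_0=i$, and $i_n=0$ for large $n$ by (R2). The positions $i_{n+1}\le i_n$ are occurrences of $u_n$ at distance at most $2L|u_n|$. By (R2), they are separated by at most $2L^2$ return words to $u_n$. So~\eqref{eq:step} yields $|\Delta_w(i)|\le2L^2\sum_n\rho(w,u_n)$. Therefore $\Omega(w,u_0)\le4L^2\sum_n\rho(w,u_n)$, and Lemma~\ref{lem:crude} concludes.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
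We use Lemma~\ref{lem:disc} throughout.

\emph{\textup{(a)$\Rightarrow$(b)} in both items.} A factor of length $N$ of the derived word on $u$ corresponds to two occurrences $i\le j$ of $u$. With the notation of Lemma~\ref{lem:identity},
\[
N_r-\nu_rN=\bigl(\Delta_{ru}(j)-\Delta_{ru}(i)\bigr)-\nu_r\bigl(\Delta_u(j)-\Delta_u(i)\bigr).
\]
So the letter $r$ is $2(D(ru)+D(u))$-balanced in the derived word.

\emph{\textup{(b)$\Rightarrow$(a)} in both items.} Let $u$ be the prefix of length $|w|$, and suppose that the derived word on $u$ is $B$-letter-balanced. By~\eqref{eq:id2} and (R3), $\Omega(w,u)\le LB\rho(w,u)$. Lemma~\ref{lem:crude} then gives $D(w)\le(LB+2)(L^2+1)$.

The equivalence of (a) and (c) in Item (1) is Proposition~\ref{prop:twosided}. We turn to the rest of Item (2), where (d)$\Rightarrow$(c) is immediate.

\emph{\textup{(a)$\Rightarrow$(d)}.} Let $C\ge1$ bound $D$ on all factors, and put $\lambda=1-1/(LC)\in(0,1)$. By~\eqref{eq:id1}, $\Omega(w,u)\le LC\rho(w,u)$. Inserting this in Lemma~\ref{lem:gain}, we obtain
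\[
\Omega(w,v)\le\lambda\,\Omega(w,u)\qquad\text{whenever }|v|\ge2L^2|u|.
\]
By iteration, $\rho(w,u)\le\Omega(w,u)\le C\lambda^j$ whenever $|u|\ge(2L^2)^j|w|$. This is (d), with $K=C/\lambda$ and $\theta=\log(1/\lambda)/\log(2L^2)$.

\emph{\textup{(c)$\Rightarrow$(a)}.} Choose $T\ge1$ such that $\rho(w',v)\le1/(2L)$ for every nonempty factor $w'$ and every prefix $v$ with $|v|\ge T|w'|$. Fix an integer $k$ with $2^k\ge2LT$. If $|v|\ge2^k|u|$, then $|v|\ge T|ru|$ for all $r\in\cR(u)$. Applying~\eqref{eq:id1} to consecutive occurrences of $v$ gives
\[
\rho(w,v)\le\rho(w,u)\sum_{r\in\cR(u)}\rho(ru,v)\le\tfrac12\rho(w,u).
\]
With $u_n$ as in Proposition~\ref{prop:twosided}, Lemma~\ref{lem:crude} now yields
\[
\sum_{n\ge0}\rho(w,u_n)\le2\sum_{n<k}\rho(w,u_n)\le2k(2^kL^2+1).
\]
This bound does not depend on $w$, so Proposition~\ref{prop:twosided} gives (a).
\end{proof}

We deduce a converse to Theorem~\ref{thm:EPS}. The expansion used below is Durand's~\cite{Dur00}.

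\begin{corollary}\label{cor:converse}
Every aperiodic linearly recurrent word is generated by a congenial sequence with Properties $(\mathbf P)$, $(\mathbf F)$, and $(\mathbf D)$ for which both implications of Theorem~\ref{thm:EPS} are equivalences.
\end{corollary}

\begin{proof}
Let $M=2L^3$ and let $v_n$ be the prefix of length $M^n$. Put $\bx^{(0)}=\bx$, over the alphabet of its letters. For $n\ge1$, let $\bx^{(n)}$ be the derived word on $v_n$, with its letters renamed inside $\{1,\dots,L\}$. Let $a_n$ be the first letter of $\bx^{(n)}$. The substitution $\tau_0$ spells out the return words to $v_1$. For $n\ge1$, the substitution $\tau_n$ cuts a return word to $v_{n+1}$ into return words to $v_n$.

By (R1) and (R2), all images have length at most $L^2M$, which gives $(\mathbf F)$. A return word to $v_{n+1}$ has length at least $2L^2|v_n|$. So it contains every letter of $\bx$ and every $rv_n$ with $r\in\cR(v_n)$, which gives $(\mathbf P)$. If $r_0$ is the first return word to $v_n$, then $r_0v_n$ is a prefix of $v_{n+1}$. So all images under $\tau_n$ start with $a_n$. The sequence is thus congenial, satisfies $(\mathbf D)$, and has levels $\bx^{(n)}$. The converses are the implications (a)$\Rightarrow$(b) of Theorem~\ref{thm:LR}.
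\end{proof}

\begin{example}\label{ex:notuniform}
We give a linearly recurrent word that is factor-balanced, but not uniformly. Let
\[
\alpha\colon 0\mapsto0010111,\ 1\mapsto0011101,
\qquad
\beta\colon 0\mapsto0010101,\ 1\mapsto0011111.
\]
Let $\bx$ be generated by $(\tau_n)=(\alpha,\beta,\alpha,\beta,\beta,\alpha,\beta,\beta,\beta,\dots)$ with $a_n=0$. Both substitutions are positive and proper, so $\bx$ is linearly recurrent~\cite{Dur00}.

If $m\ge n$ and $\tau_m=\alpha$, then $\bx^{(n)}$ is a concatenation of copies of $\tau_{n,m+1}(0)$ and $\tau_{n,m+1}(1)$, which have the same letter counts. Every level is thus letter-balanced, and $\bx$ is factor-balanced by Theorem~\ref{thm:EPS}.

In a concatenation of images under $\alpha$ or $\beta$, the word $00$ occurs only at the starts of images. By induction, $w=\tau_{0,n}(1)$ occurs in $\bx$ exactly at the positions $7^ni$ with $x^{(n)}_i=1$. Suppose that $\tau_n=\dots=\tau_{n+k-1}=\beta$. Since $|\beta^k(1)|_1-|\beta^k(0)|_1=2^k$, the numbers of occurrences of $w$ in the factors $\tau_{0,n+k}(1)$ and $\tau_{0,n+k}(0)$ differ by $2^k$. These factors have the same length, and $k$ can be arbitrarily large.
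\end{example}

\section{Uniform factor-balancedness and factor complexity}\label{sec:complexity}

We prove Theorem~\ref{thm:lower} in Sections~\ref{sec:pascal}--\ref{sec:count} and Theorem~\ref{thm:upper} in Section~\ref{sec:entropy}.

\subsection{The Pascal matrix modulo $2$}\label{sec:pascal}
For $s\in\NN$ with binary expansion $s=\sum_js_j2^j$, and for $i\in\NN$, put
\[
f_i(s)=\sum_{j=0}^{i}\binom ij s_j \bmod 2 .
\]
The following properties are classical, and we include the proof.

\begin{lemma}\label{lem:pascal}
Let $i,m,q\in\NN$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The word $f_0(s)\cdots f_{m-1}(s)$ and the residue of $s$ modulo $2^m$ determine each other.
\item The map $s\mapsto f_i(s)\cdots f_{i+m-1}(s)$ is a bijection from $[q2^m,(q+1)2^m)$ to $\{0,1\}^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because the matrix $\bigl(\binom aj\bigr)_{a,j}$ is lower triangular with unit diagonal. In Item (2), the digits $s_j$ with $j\ge m$ are fixed. So the map is affine in $(s_0,\dots,s_{m-1})$, with matrix $\bigl(\binom{i+a}{j}\bigr)_{0\le a,j<m}$ modulo $2$. Vandermonde's identity $\binom{i+a}j=\sum_t\binom at\binom i{j-t}$ writes this matrix as a product of two triangular matrices with unit diagonal.
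\end{proof}

\subsection{The construction}
Define integers $k_n$ and $P_n$ by
\[
k_0=4,\qquad P_n=2k_n+2,\qquad P_{n+1}=2^{k_n}.
\]
Thus $(k_n)=(4,7,63,2^{62}-1,\dots)$ and $(P_n)=(10,16,128,2^{63},\dots)$. Let
\[
\cA_n=(\ZZ/P_n\ZZ)\times\{0,1\}.
\]
We call the two coordinates of a letter its \emph{column} and its \emph{bit}.

For $s\in\NN$ and $b\in\{0,1\}$, the \emph{row} $R_n(s,b)\in\cA_n^{P_n}$ is the word whose columns are $0,1,\dots,P_n-1$, in this order, and whose bits form the palindrome
\[
f_0(s)\,f_1(s)\cdots f_{k_n-1}(s)\ \ b\ b\ \ f_{k_n-1}(s)\cdots f_1(s)\,f_0(s).
\]
The two columns carrying $b$ are called \emph{central}. By Lemma~\ref{lem:pascal}, the row depends on $s$ only modulo $2^{k_n}=P_{n+1}$, and it determines this residue. We can therefore define a substitution $\tau_n\colon\cA_{n+1}^*\to\cA_n^*$, injective on letters, by
\[
\tau_n(s,b)=R_n(s,b)\,R_n(s,1-b).
\]
With $a_n=(0,0)$, the sequence $(\tau_n,a_n)_{n\ge0}$ is congenial. Let $\by^{(n)}$ be its levels, and let $\bx\in\{0,1\}^\NN$ be the sequence of bits of $\by^{(0)}$.

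Each level is a concatenation of rows, so the column of its letter at position $t$ is $t$ modulo the length of a row. Writing $b_s$ for the bit at position $s$ of $\by^{(n+1)}$, we get
\begin{equation}\label{eq:rows}
\by^{(n)}=R_n(0,b_0)R_n(0,1-b_0)\ R_n(1,b_1)R_n(1,1-b_1)\ R_n(2,b_2)R_n(2,1-b_2)\cdots.
\end{equation}
We number the rows from $0$. Rows $2s$ and $2s+1$ form \emph{block} $s$.

\begin{example}
The first three blocks of $\bx$ are
\[
0000\,00\,0000\quad 0000\,11\,0000,\qquad
1111\,00\,1111\quad 1111\,11\,1111,
\]
\[
0101\,00\,1010\quad 0101\,11\,1010.
\]
\end{example}

\begin{lemma}\label{lem:toeplitz}
The word $\bx$ is Toeplitz.
\end{lemma}

\begin{proof}
We show by induction on $t$, for all $n$ at once, that the letter at position $t$ of $\by^{(n)}$ repeats periodically. If its column is not central, $2P_nP_{n+1}$ is a period. Otherwise $s=\lfloor t/(2P_n)\rfloor<t$, so position $s$ of $\by^{(n+1)}$ has some period $q$. Then $2P_nq$ is a period for position $t$.
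\end{proof}

\subsection{Uniform factor-balancedness}
A balance constant could deteriorate from one level to the next. We avoid this by using a property that is exactly preserved by dilations.

\begin{definition}
A set $S\subseteq\ZZ$ is \emph{regular} if there are $r\in\{1,2\}$, $\ell\ge1$, and $c\in\ZZ$ such that each interval $[c+j\ell,c+(j+1)\ell)$, $j\in\ZZ$, contains exactly $r$ elements of $S$.
\end{definition}

If $S$ is regular, so is $g+hS$ for all integers $g$ and $h\ge1$. An interval of length $N$ contains at least $\lfloor N/\ell\rfloor-1$ of the intervals in the definition, and it meets at most $\lfloor N/\ell\rfloor+2$ of them. Consequently:
\begin{equation}\label{eq:six}
\text{in two intervals of equal length, the counts of a regular set differ by at most $6$.}
\end{equation}

\begin{proposition}\label{prop:regular}
For every $n\ge0$ and every nonempty factor $w$ of $\by^{(n)}$, there is a regular set $S$ with $\Occ_{\by^{(n)}}(w)=S\cap\NN$.
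\end{proposition}

\begin{proof}
We argue by induction on $|w|$, for all $n$ at once. Write $k=k_n$ and $P=P_n$. The column of the first letter of $w$ fixes all occurrences of $w$ modulo $P$. So the way in which $w$ is cut by the boundaries between rows is the same at every occurrence.

We first make an observation. By~\eqref{eq:rows}, the two bits adjacent to the boundary after row $2s+\eta$, where $\eta\in\{0,1\}$, are $s\bmod2$ and $(s+\eta)\bmod2$. They determine $\eta$. Hence, if $w$ crosses a boundary, all its occurrences are congruent modulo $2P$.

\smallskip
\textbf{Case 1}: \emph{$w$ lies within one row.} Let $I$ be the set of indices $i<k$ such that $w$ covers a column carrying $f_i$. Since the bits of a row form a palindrome, $I$ is an interval, possibly empty. Let $m=\#I$. The word $w$ occurs in the row $R_n(s,b)$ if and only if the $f_i(s)$, $i\in I$, take prescribed values and, when $w$ covers a central column, $b$ takes a prescribed value.

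By Lemma~\ref{lem:pascal}(2), exactly one $s$ in each interval $[q2^m,(q+1)2^m)$ meets the first requirement. The two rows of block $s$ carry both values of $b$. So, whatever $b_s$ is, $w$ occurs in exactly one of them if it covers a central column, and in both otherwise. With $\ell=2^{m+1}P$, all intervals $[q\ell,(q+1)\ell)$, $q\in\NN$, thus contain the same number $r\in\{1,2\}$ of occurrences. Adding suitable negative integers gives a regular set.

\smallskip
\textbf{Case 2}: \emph{$w$ crosses a boundary and covers no central column.} Then $w$ consists of the last $a$ letters of a row and the first $a'$ letters of the next one, with $1\le a,a'\le k$. By the observation, the first of these rows has number $2s+\eta$, where $\eta$ depends only on $w$. By Lemma~\ref{lem:pascal}(1), $w$ occurs there if and only if $s$ modulo $2^a$ and $s+\eta$ modulo $2^{a'}$ take prescribed values. These congruences are compatible, since $w$ is a factor. They therefore define one residue class modulo $2^{\max(a,a')}$. So the occurrences of $w$ are the nonnegative elements of a residue class, which is a regular set.

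\smallskip
\textbf{Case 3}: \emph{$w$ crosses a boundary and covers a central column.} By the observation, there is $c\in[0,2P)$ such that all occurrences of $w$ have the form $c+2Ps$ with $s\in\NN$. Consider the integers $t$ such that $[c,c+|w|)$ contains a central position of block $t$. They form a nonempty interval $[t_0,t_1]$. Fix one occurrence $c+2Ps_0$, and let $w'$ be the factor of $\by^{(n+1)}$ at positions $s_0+t_0,\dots,s_0+t_1$. We claim that, for $s\in\NN$,
\begin{equation}\label{eq:desub}
c+2Ps\in\Occ_{\by^{(n)}}(w)\iff s+t_0\in\Occ_{\by^{(n+1)}}(w').
\end{equation}

Indeed, the right-hand side says that
\[
s\equiv s_0\pmod{2^k}\qquad\text{and}\qquad b_{s+t}=b_{s_0+t}\quad\text{for }t_0\le t\le t_1.
\]
By~\eqref{eq:rows}, the first condition makes the noncentral letters of the two windows agree, and the second does the same for the central letters. Conversely, suppose that the windows agree. Since $w$ covers a central column of some row and extends outside that row, it covers all $k$ noncentral columns on one side of that row. This gives $s\equiv s_0\pmod{2^k}$ by Lemma~\ref{lem:pascal}(1). The central letters then give $b_{s+t}=b_{s_0+t}$ for $t_0\le t\le t_1$. This proves~\eqref{eq:desub}.

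The length of $w'$ is at most the number of central letters of $w$, so $|w'|<|w|$. By induction, $\Occ_{\by^{(n+1)}}(w')=S'\cap\NN$ for a regular set $S'$. For an integer $z$, the number $c+2P(z-t_0)$ is nonnegative exactly when $z\ge t_0$, and $t_0\ge0$. So~\eqref{eq:desub} reads
\[
\Occ_{\by^{(n)}}(w)=\bigl(c-2Pt_0+2PS'\bigr)\cap\NN,
\]
and the set in parentheses is regular.
\end{proof}

\begin{corollary}\label{cor:sixty}
Every finite word is $6$-balanced in $\by^{(0)}$, and every finite word is $60$-balanced in $\bx$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{prop:regular} and~\eqref{eq:six}. For the second, let $w$ be a nonempty binary word. Its occurrences in $\bx$ that are congruent to $c$ modulo $10$ are the occurrences in $\by^{(0)}$ of the word with bits $w$ and columns $c,c+1,\dots$. There are $10$ values of $c$.
\end{proof}

\subsection{Nearly exponential factor complexity}\label{sec:count}
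Let $h_n$ be the common length of the images of letters under $\tau_{0,n}$. Thus $h_0=1$ and $h_{n+1}=2P_nh_n$.

\begin{lemma}\label{lem:many}
For $0\le m\le k_n$, we have $p_\bx(mh_n)\ge2^m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pascal}(1), the blocks $0,\dots,2^m-1$ of $\by^{(n)}$ have distinct prefixes of length $m$. Each $\tau_i$ has constant length and is injective on letters. So the images of these prefixes under $\tau_{0,n}$ are $2^m$ distinct factors of $\by^{(0)}$ of length $mh_n$. They occur at multiples of $h_{n+1}$, hence of $10$. They therefore have the same columns, and must differ in their bits.
\end{proof}

\begin{lemma}\label{lem:heights}
We have $h_n=O\bigl(\log k_n\,(\log\log k_n)^3\bigr)$.
\end{lemma}

\begin{proof}
We first check that $h_n\le P_n^2$. This holds for $n\le1$. If it holds for some $n\ge1$, then $h_{n+1}\le2P_n^3\le2^{P_n-2}=P_{n+1}^2$, because $P_n\ge16$. For $n\ge2$, it follows that
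\[
h_n=4P_{n-1}P_{n-2}h_{n-2}\le4P_{n-1}P_{n-2}^3.
\]
It remains to use $P_{i-1}=2\log P_i+2$ and $P_n=2k_n+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:toeplitz} and Corollary~\ref{cor:sixty}, only the two estimates remain.

For $N=k_nh_n$, Lemma~\ref{lem:many} gives $\log p_\bx(N)\ge N/h_n$. Since $k_n\le N$, Lemma~\ref{lem:heights} shows that $h_n\le(\log N)^{1+\varepsilon}$ for large $n$. This proves Item (2).

For Item (1), take $n$ with $k_nh_n\le N<k_{n+1}h_{n+1}$, and put $z=N/h_{n+1}$. Apply Lemma~\ref{lem:many} at level $n$ with $m=k_n$, and at level $n+1$ with $m=\lfloor z\rfloor$. Since $k_n\ge1$ and $h_{n+1}=(4k_n+4)h_n\le5k_nh_n$, we obtain
\[
\log p_\bx(N)\ge\max(k_n,\lfloor z\rfloor)\ge\max(k_n,z/2)\ge\sqrt{k_nz/2}\ge\sqrt{\frac{N}{10h_n}}.
\]
By Lemma~\ref{lem:heights}, $10h_n\le(\log N)^2$ for large $N$.
\end{proof}

\subsection{A subexponential upper bound}\label{sec:entropy}
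Now let $\bx$ be any infinite word over an alphabet $\cA$ of size $d\ge2$ in which every word is $C$-balanced. We may assume that $C$ is a positive integer. Implied constants depend only on $C$ and $d$. The idea is that a letter which is hard to predict from a short past must become easier to predict from a much longer one. Otherwise some discrepancy would grow like a random walk.

By Lemma~\ref{lem:disc}, all frequencies exist. They satisfy $\mu(w)=\sum_a\mu(wa)=\sum_a\mu(aw)$. So there is a stationary process $(X_t)_{t\in\ZZ}$ with $\PP(X_{[0,|w|)}=w)=\mu(w)$ for all $w$. Almost surely, all its finite segments are factors of $\bx$. Hence the number of occurrences of $w$ starting in $t$ consecutive positions of the process is within $C$ of $t\mu(w)$. For $n\ge1$ and $a\in\cA$, put
\[
\pi_n(a)=\PP\bigl(X_0=a\mid X_{[-n,0)}\bigr),
\qquad
V_n=\sum_{a\in\cA}\EE\bigl(\one_{X_0=a}-\pi_n(a)\bigr)^2=\EE\Bigl(1-\sum_{a\in\cA}\pi_n(a)^2\Bigr).
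\]
Conditional expectations are orthogonal projections, so
\begin{equation}\label{eq:pyth}
V_n-V_m=\sum_{a\in\cA}\EE\bigl(\pi_m(a)-\pi_n(a)\bigr)^2\qquad\text{for }m\ge n.
\end{equation}

\begin{lemma}\label{lem:energy}
For all $n,T\ge1$, we have $V_n\le 4C^2d^{n+1}/T+4C\sqrt{d\,(V_n-V_{n+T})}$.
\end{lemma}

\begin{proof}
Fix $u\in\cA^n$ with $\mu(u)>0$ and $a\in\cA$. Put $\lambda=\mu(ua)/\mu(u)\le1$, and let
\[
Y_t=\one_{X_{[t-n,t)}=u}\,\bigl(\one_{X_t=a}-\lambda\bigr),\qquad S_t=\sum_{0\le s<t}Y_s.
\]
The sum $S_t$ is the number of occurrences of $ua$, minus $\lambda$ times the number of occurrences of $u$, both counted over the same $t$ starting positions. So $|S_t|\le2C$.

For $0\le t<T$, the variable $S_t$ is a function of $X_{[t-n-T,t)}$. Conditioning on this word and using stationarity, we get
\[
|\EE(S_tY_t)|\le2C\,\EE\Bigl(\one_{X_{[-n,0)}=u}\,\bigl|\pi_{n+T}(a)-\pi_n(a)\bigr|\Bigr).
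\]
Since $S_T^2=\sum_{0\le t<T}(Y_t^2+2S_tY_t)$, it follows that
\[
\EE Y_0^2\le\frac{4C^2}{T}+4C\,\EE\Bigl(\one_{X_{[-n,0)}=u}\,\bigl|\pi_{n+T}(a)-\pi_n(a)\bigr|\Bigr).
\]
Sum over $u$ and $a$. The left-hand sides add up to $V_n$. By the Cauchy--Schwarz inequality and~\eqref{eq:pyth}, the expectations on the right add up to at most $\sqrt{d(V_n-V_{n+T})}$.
\end{proof}

Let $B=16C^2d^2$, and define $n_0=1$ and $n_{j+1}=B^{n_j}$. Note that $n_j\ge j+1$.

\begin{lemma}\label{lem:decay}
We have $V_{n_j}=O(1/j)$.
\end{lemma}

\begin{proof}
Write $W_j=V_{n_j}$; this sequence is nonincreasing and bounded by $1$. Apply Lemma~\ref{lem:energy} with $n=n_j$ and $T=B^n-n\ge B^n/2$. Since $8C^2d^{n+1}\le(B/2)^n$, we get
\[
W_j\le2^{-j-1}+4C\sqrt{d\,(W_j-W_{j+1})}.
\]
So $W_j\ge2^{-j}$ implies $W_j-W_{j+1}\ge W_j^2/\kappa$, where $\kappa=64C^2d$.

Let $J\ge1$. If $W_{2J}\ge2^{-J}$, this applies to every $j\in[J,2J)$ and gives $1/W_{j+1}-1/W_j\ge1/\kappa$. Summing over these $j$ yields $W_{2J}\le\kappa/J$. The same bound is trivial if $W_{2J}<2^{-J}$.
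\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The case $d=1$ is trivial. Since $p_\bx(N)\le d^N$, it suffices to treat lengths $N$ larger than a constant depending on $C$ and $d$. Take $j$ with $n_{j+1}\le N<n_{j+2}$, and put $n=n_j$.

For each $u\in\cA^n$, choose a letter $g(u)$ that maximizes $a\mapsto\mu(ua)$. Call $ua$ an \emph{error} if $a\ne g(u)$. The total frequency of errors is
\[
\EE\bigl(1-\max_a\pi_n(a)\bigr)\le\EE\Bigl(1-\sum_a\pi_n(a)^2\Bigr)=V_n.
\]
By Lemma~\ref{lem:disc}, each factor of $\bx$ of length $N$ thus contains at most $NV_n+Cd^{n+1}$ occurrences of errors. Since $N\ge B^n$, we have $Cd^{n+1}\le2^{-j}N$. By Lemma~\ref{lem:decay}, the number of errors is at most $\eta N$, where $\eta=K_1/j$ for a constant $K_1$. We may assume that $\eta\le1$.

A factor is determined by its first $n$ letters, the positions at which errors end, and the letters at these positions. Also $d^n\le N$, and $\eta^{\eta N}\sum_{i\le\eta N}\binom Ni\le(1+\eta)^N\le e^{\eta N}$. Therefore
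\[
p_\bx(N)\le d^n\sum_{i\le\eta N}\binom Ni d^i\le N\Bigl(\frac{ed}{\eta}\Bigr)^{\eta N},
\]
and so $\log p_\bx(N)\le\log N+O(N/\sqrt j)$.

Finally, $\log\log(B^m)\le m$ for large $m$, so $\log^*(B^m)\le\log^*m+O(1)$. Hence $\log^*N\le\log^*n_{j+2}=O(j)$, and we conclude that $\log p_\bx(N)=O\bigl(N/\sqrt{\log^*N}\bigr)$.
\end{proof}

\end{document}
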